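\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{On a short proof of the Ellenberg--Gijswijt theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note we give a short, self-contained proof of the Ellenberg--Gijswijt bound for subsets of $\F_q^n$ without three-term arithmetic progressions. Earlier proofs follow a degree count with a lemma on matrix rank, on slice rank, or on Gaussian elimination. We need no such lemma: it is enough to solve one homogeneous linear system with more unknowns than equations. The argument also recovers Petrov's improvement of the leading constant from $3$ to $2$.
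\end{abstract}

\maketitle

How dense can a subset of $\F_q^n$ be if it contains no three-term arithmetic progression? For $q=3$ this is the cap set problem. Brown and Buhler~\cite{BB} showed that the density tends to $0$, Meshulam~\cite{Mes} that it is $O(1/n)$, and Bateman and Katz~\cite{BK} that it is $O(1/n^{1+\epsilon})$. In 2016 Ellenberg and Gijswijt~\cite{EG}, building on the work of Croot, Lev, and Pach~\cite{CLP} on $(\Z/4\Z)^n$, proved that it is exponentially small. Write $m_d$ for the number of monomials in $n$ variables of total degree at most $d$ with every exponent at most $q-1$. Their main theorem \cite[Theorem 4]{EG} says that if $\alpha+\beta+\gamma=0$ and $\gamma\neq0$, then a set in which $\alpha a+\beta b+\gamma c=0$ has only the trivial solutions has at most $3m_{(q-1)n/3}$ elements.

The standard proofs consist of a degree count and a piece of linear algebra. The original one combines polynomial interpolation, a bound on the rank of a matrix, and the fact that a $k$-dimensional space of functions has a member with at least $k$ nonzero values. Tao's version~\cite{Tao}, the one usually presented (see \cite{Pel}), packages the last two ingredients as a lemma on the slice rank of a diagonal tensor. The most economical proof we know is that of Petrov~\cite[Lemmas 1, 2 and Theorem 1]{Pet}. He orders the set, and shows by Gaussian elimination that the members of a $k$-dimensional space of functions have exactly $k$ different first nonzero positions and exactly $k$ different last ones. He then finds a point that is first for one function and last for another. This gives, for prime $q$, the constant $2$ in place of $3$.

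In the present paper we keep the degree count and dispense with all of these lemmas. The proof uses no notion of rank, no ordering or elimination, and no estimate for the size of a support. The only linear algebra left is that a homogeneous system with more unknowns than equations has a nonzero solution.

The idea is as follows. As in \cite{EG}, we choose a function $g$ of maximal support in a linear space, so that no nonzero $f$ in the space vanishes on the support of $g$. The obvious way to impose this vanishing costs one equation for each point of the support. That shows only that the support is large, and a rank argument is then needed to show that it is small. We observe that the same vanishing can be imposed with just $m_{(q-1)n/3}$ equations, however large the support may be, and this gives the theorem at once.

\begin{rem}
The polynomial $\Delta$ below and the three-way division of its degree come from Tao's formulation~\cite{Tao} of the method of \cite{CLP,EG}. Functions orthogonal to the monomials of low degree are used in \cite{Tao} and \cite{Pet}, and the latter is the work closest to ours. Enlarging a support by adding a function that vanishes on it is a device from \cite{EG}. Our last step is related to the familiar fact that the componentwise square of a linear code has dimension at least that of the code; see \cite{Ran}. Finally, Buci\'c, He, and Lee~\cite[\S3]{BHL} use a single linear system to bound sunflower-free families. Their lemma needs a decomposition in which one variable never supplies the low-degree factor, whereas for $\Delta$ all three variables are needed. What we contribute is the way these ingredients are combined.
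\end{rem}

We first fix notation. Let $\alpha,\beta,\gamma\in\F_q$ and $A\subseteq\F_q^n$. Let $M$ be the set of monomials in $n$ variables of total degree at most $(q-1)n/3$ with every exponent at most $q-1$, and put $m=|M|=m_{(q-1)n/3}$. Call a function $f\colon A\to\F_q$ \emph{balanced} if
\[
\sum_{a\in A}f(a)u(a)=0\qquad\text{for all }u\in M.
\]
Since $t^{q-1}=1$ for every nonzero $t\in\F_q$, the polynomial
\[
\Delta(x,y,z)=\prod_{i=1}^n\bigl(1-(\alpha x_i+\beta y_i+\gamma z_i)^{q-1}\bigr)
\]
equals $1$ at the solutions of $\alpha x+\beta y+\gamma z=0$ in $(\F_q^n)^3$ and $0$ at all other points. For $f,g\colon A\to\F_q$, define a polynomial in $z=(z_1,\dots,z_n)$ by
\[
P_{f,g}(z)=\sum_{a,b\in A}f(a)g(b)\,\Delta(a,b,z).
\]

\begin{prop}\label{pr:degree}
If $f$ and $g$ are balanced, then every monomial occurring in $P_{f,g}$ belongs to $M$.
\end{prop}

\begin{proof}
A monomial $u(x)v(y)w(z)$ of $\Delta$ has total degree at most $(q-1)n$ and all exponents at most $q-1$, so at least one of $u,v,w$ lies in $M$. Its contribution to $P_{f,g}$ is a scalar multiple of
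\[
\Bigl(\sum_{a\in A}f(a)u(a)\Bigr)\Bigl(\sum_{b\in A}g(b)v(b)\Bigr)\,w(z).
\]
If $w\notin M$, then $u$ or $v$ lies in $M$, and the corresponding sum is zero.
\end{proof}

\begin{thm}\label{th:main}
Suppose that $\alpha+\beta+\gamma=0$, and that every solution $(a,b,c)\in A^3$ of $\alpha a+\beta b+\gamma c=0$ has $a=b=c$. Then $|A|\leq 2m_{(q-1)n/3}$.
\end{thm}

\begin{proof}
By hypothesis, on $A^3$ the polynomial $\Delta(a,b,c)$ equals $1$ if $a=b=c$ and $0$ otherwise. Hence, for all $f$ and $g$,
\begin{equation}\label{eq:diag}
P_{f,g}(c)=f(c)g(c)\qquad\text{for every }c\in A.
\end{equation}

Fix a balanced $g$ whose support is as large as possible (the zero function is balanced, so there is one). Now require of $f$ that it be balanced, and that each monomial of $M$ have coefficient zero in $P_{f,g}$. These are $2m$ homogeneous linear equations in the $|A|$ values of $f$. If $|A|>2m$, they have a solution $f\neq0$. Then $P_{f,g}=0$ by Proposition~\ref{pr:degree}, so $f$ and $g$ have disjoint supports by \eqref{eq:diag}. But then $f+g$ is balanced and has larger support than $g$, a contradiction.
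\end{proof}

This completes the proof of the Ellenberg--Gijswijt theorem, for every $q$ and every equation that it covers. The constant $2$ is attained by $A=\{0,1\}\subset\F_3$ with $\alpha=\beta=\gamma=1$.

\begin{rem}
Nothing is lost in comparison with \cite{Pet}. Put $r=\lfloor(q-1)n/3\rfloor$. A monomial in the proof of Proposition~\ref{pr:degree} contributes only if $\deg u$ and $\deg v$ are both at least $r+1$, so only the coefficients of degree at most $(q-1)n-2r-2$ need be set to zero. This gives $|A|\leq m_r+m_{(q-1)n-2r-2}$, which is exactly Petrov's bound.
\end{rem}

\begin{rem}
For the original constant $3$, one can avoid even the choice of $g$ by using Chevalley's theorem~\cite{Che}: if polynomials over $\F_q$ in $k$ variables have no constant terms and their degrees sum to less than $k$, then they have a common zero in $\F_q^k\setminus\{0\}$. Take $g=f$. Our system then consists of $m$ linear and $m$ quadratic forms in the values of $f$, with degrees summing to at most $3m$. If $|A|>3m$, it has a solution $f\neq0$. Proposition~\ref{pr:degree} gives $P_{f,f}=0$, and \eqref{eq:diag} gives $f(c)^2=0$ for all $c\in A$, which is absurd. This variant is in the spirit of the lower bounds for slice rank by analytic rank~\cite{Lov} and geometric rank~\cite{KMZ}, although we have not seen Chevalley's theorem used for the purpose.
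\end{rem}

To see that the bound is exponentially smaller than $q^n$, we use the usual generating function estimate, as in \cite{DHL,Pet}. Let $0<t\leq1$, and give each monomial $u$ with exponents at most $q-1$ the weight $t^{\deg u-(q-1)n/3}$. All weights are positive, and the members of $M$ have weight at least $1$. Summing the weights gives
\begin{equation}\label{eq:count}
m_{(q-1)n/3}\leq\varphi(t)^n,\qquad\text{where}\quad\varphi(t)=\sum_{j=0}^{q-1}t^{\,j-(q-1)/3}.
\end{equation}
Since $\varphi(1)=q$ and $\varphi'(1)=q(q-1)/6>0$, we have $\varphi(t)<q$ for $t$ slightly less than $1$.

\begin{cor}
Let $q$ be odd. There is a constant $c_q<q$ such that every $A\subseteq\F_q^n$ without a three-term arithmetic progression satisfies $|A|\leq2c_q^n$. For $q=3$ one may take $c_3<2.756$, so that $|A|=o(2.756^n)$.
\end{cor}

\begin{proof}
As $q$ is odd, a solution of $a+b-2c=0$ with two equal entries has all three equal. So Theorem~\ref{th:main} applies with $(\alpha,\beta,\gamma)=(1,1,-2)$, and the first claim follows from \eqref{eq:count}. For $q=3$ take $c_3=\varphi(3/5)$, whose cube is $117649/5625<20.92<2.756^3$.
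\end{proof}

\end{document}
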